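\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
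\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}

\title{Tor Algebras and Compressed Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that compressed level algebras of every even socle degree $s\ge4$ can have transcendental Poincar\'e series, which settles a case left open by Kustin, \c{S}ega, and Vraciu. Such algebras exist in every large even embedding dimension. In odd embedding dimension, the Poincar\'e series of the residue field is always rational and we give a formula for it, although other modules can still have transcendental series. The proofs express the Poincar\'e series through the quadratic dual of the Tor algebra and then prescribe the products of the syzygies in the middle of the resolution. The method also gives the Poincar\'e series of secant varieties of curves of large degree.
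\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The rationality problem for compressed rings}

A finitely generated module $M$ over a local ring $(R,\fm,\bk)$ has Poincar\'e series
\[
\rP^R_M(t)=\sum_{i\ge0}\dim_\bk\Tor^R_i(M,\bk)\,t^i .
\]
We study the rationality of this series when $R$ is \defi{compressed}, that is, Artinian with the extremal Hilbert function for its embedding dimension and socle (Definition~\ref{def:compressed}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\bk$ be an infinite field and let $s\ge4$ be even. For every sufficiently large $e$, there is a standard graded compressed level $\bk$-algebra $R$ of embedding dimension $e$ and socle degree $s$ such that:
\begin{enumerate}[\rm(1)]
\item if $e$ is even, then $\rP^R_\bk(t)$ is transcendental over $\mathbb C(t)$;
\item if $e$ is odd, then $\rP^R_M(t)$ is transcendental for some finitely generated $R$-module $M$.
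\end{enumerate}
\end{theorem}

In part (2) the module cannot be the residue field, whichever compressed ring one takes. The next theorem does not require $R$ to be graded, to be level, or to contain a field.

\begin{theorem}\label{thm:odd}
Let $R$ be a compressed Artinian local ring of odd embedding dimension $e$ and top socle degree $s=4$ or $s\ge6$. Let $T$ be its Koszul homology algebra, and put $\rho=\dim_\bk T_+^2$. Then
\[
\rP^R_\bk(t)=\frac{(1+t)^e}{1-\sum_{i=1}^e(\dim_\bk T_i)\,t^{i+1}+\rho\,t^{e+1}(1+t)} .
\]
\end{theorem}

Anick showed that $\rP^R_\bk(t)$ can be irrational~\cite{Anick}, and Peeva asked whether rationality is nevertheless the generic behavior~\cite{MP}. Generic Artinian algebras of a given admissible socle type are compressed~\cite{Iarrobino,FL}, so this question has been approached by proving theorems about all compressed rings. Rossi and \c{S}ega proved that over a compressed Gorenstein ring with $s\ne3$, all finitely generated modules have rational Poincar\'e series~\cite{RS}; see also~\cite{Gupta}. Kustin, \c{S}ega, and Vraciu removed the Gorenstein hypothesis when $s\ge5$ is odd and $\soc(R)\cap\fm^{s-1}=\fm^s$~\cite{KSV}. In their introduction they record even top socle degree as an open case. To our knowledge, the compressed rings previously known to have irrational series all have $s\le3$, as in~\cite{Anick,Bogvad}.

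Theorem~\ref{thm:main} shows that the theorem of~\cite{KSV} fails in every even socle degree $s\ge4$. Theorem~\ref{thm:odd}, together with~\cite{KSV} for $s=5$, answers Peeva's question positively for the residue field of a generic level algebra of odd embedding dimension and socle degree at least four. Our examples are special points of the parameter space, and we do not determine the generic behavior when $e$ and $s$ are both even.

\subsection{Products of middle syzygies}

The proofs in~\cite{RS,KSV} produce a Golod homomorphism from a hypersurface onto $R$, using a class $g\in T_1$ with $gT_{e-1}=T_e$. Such a class need not exist when $s$ is even. We work instead with the whole multiplication on $T$. For the compressed rings considered here, all products of classes of positive degree lie in $T_e$, and $\rP^R_\bk(t)$ is rationally related to the Hilbert series of the quadratic dual of $T$ (Theorem~\ref{thm:formula}).

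This explains the role of parity. If $e$ is odd, every nonzero product has one factor of degree greater than $e/2$ and one of degree less than $e/2$, and this forces $T$ to be Koszul. If $e$ is even, the product $T_{e/2}\otimes T_{e/2}\to T_e$ escapes this argument, and we show that it can be prescribed.

\begin{example}
Let $R$ be a graded quotient of $\bk[x_1,\dots,x_{2a}]$, and suppose that forms $f$ and $g$ satisfy $f\cdot(x_1,\dots,x_a)=0$ and $g\cdot(x_{a+1},\dots,x_{2a})=0$ in $R$. Then $f\otimes x_1\wedge\dots\wedge x_a$ and $g\otimes x_{a+1}\wedge\dots\wedge x_{2a}$ are Koszul cycles, and the product of their classes is $fg\in\soc(R)\cong T_{2a}$. With many such forms, each linear relation among their products in $R$ becomes a quadratic relation in $T$.
\end{example}

The proof of Theorem~\ref{thm:main} has three steps:
\begin{enumerate}
\item express Poincar\'e series in terms of the quadratic dual of $T$;
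\item construct compressed level algebras whose only nonzero products in $T$ come from a chosen family of cycles as in the example;
\item choose the relations so that they encode an associative algebra with transcendental Hilbert series.
\end{enumerate}

\subsection{Related work}

Theorem~\ref{thm:formula} is an analogue, for the Koszul complex, of L\"ofwall's formula for rings with $\fm^3=0$~\cite[Theorem~2.3]{Lofwall}. Conditions on products in Koszul homology are used to study Poincar\'e series in~\cite{Croll}. Koszulity of the Tor algebra is used to compute them by Briggs, Cameron, Letz, and Pollitz~\cite{BCLP} and, for determinantal rings, by Sam, VandeBogert, and Weyman~\cite{SVW}. Our Koszulity argument uses Anick's combinatorially free sets~\cite{AnickNC} and is parallel to the inertness theorem of Halperin and Lemaire~\cite{HL}.

The passage from associative algebras to quadratic Hopf algebras in \S\ref{sec:transcendence} follows the ideas of Anick~\cite{Anick} and L\"ofwall--Roos~\cite{LR}. The use of a tensor product of two free algebras to obtain modules with irrational series is due to Roos~\cite{Roos}. The rate and slant of compressed level algebras were recently studied in~\cite{LSV}.

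\subsection{Organization}

Section~\ref{sec:background} locates the products in the Tor algebra of a compressed ring. Section~\ref{sec:formula} proves the Poincar\'e series formula and Theorem~\ref{thm:odd}. Section~\ref{sec:realization} constructs level algebras with prescribed products, and Section~\ref{sec:transcendence} proves Theorem~\ref{thm:main}. Section~\ref{sec:further} applies the formula to secant varieties.

\section{Background}\label{sec:background}

For a graded vector space $Y$, write $Y(t)=\sum_i(\dim Y_i)t^i$.

\subsection{Koszul homology}

Let $(R,\fm,\bk)$ be an Artinian local ring of embedding dimension $e\ge1$. Write $R=Q/I$, where $(Q,\fn)$ is regular local of dimension $e$, and let $v=v(R)\ge2$ be the largest integer with $I\subseteq\fn^v$. Let $(K,\partial)$ be the Koszul complex on a minimal generating set of $\fm$. The \defi{Tor algebra} of $R$ is the graded-commutative $\bk$-algebra $T=\rH(K)\cong\Tor^Q(R,\bk)$. We put $T_+=\bigoplus_{i>0}T_i$. Note that $T_e=\soc(R)K_e$.

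The powers of $\fn$ have linear resolutions, so
\begin{equation}\label{eq:powers}
\Tor^Q_i(Q/\fn^{j+1},\bk)\longrightarrow\Tor^Q_i(Q/\fn^{j},\bk)\quad\text{is zero for } i\ge1,\ j\ge0 .
\end{equation}
The map $R\to R/\fm^{v-1}=Q/\fn^{v-1}$ factors through $Q/\fn^v$. Hence $T_+$ maps to zero in $\rH(K/\fm^{v-1}K)$, and so
\begin{equation}\label{eq:cycles}
\text{every class in $T_+$ is represented by a cycle in $\fm^{v-1}K$.}
\end{equation}

\begin{definition}
We call $R$ \defi{shallow} if $v\ge3$ and the following hold:
\begin{enumerate}[\rm(S1)]
\item $\fm^{3v-4}=0$;
\item every boundary in $\fm^{2v-2}K$ lies in $\partial(\fm^{2v-3}K)$;
\item every class in $T_+^2$ is represented by a cycle annihilated by $\fm$.
\end{enumerate}
\end{definition}

By (S3) and \eqref{eq:cycles}, a shallow ring has $T_+^3=0$.

\subsection{Compressed rings}

The \defi{top socle degree} of $R$ is the largest $s$ with $\fm^s\ne0$. The ring is \defi{level} if $\soc(R)=\fm^s$. Put
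\[
c_\ell=\dim_\bk\frac{\soc(R)\cap\fm^\ell}{\soc(R)\cap\fm^{\ell+1}},\qquad N(i)=\binom{e-1+i}{i}.
\]

\begin{definition}[\cite{KSV}]\label{def:compressed}
The ring $R$ is \defi{compressed} if
\[
\dim_\bk\fm^i/\fm^{i+1}=\min\Bigl\{N(i),\ \sum_{\ell\ge i}c_\ell N(\ell-i)\Bigr\}\qquad\text{for }0\le i\le s .
\]
\end{definition}

\begin{proposition}\label{prop:shallow}
If $R$ is compressed and $s=4$ or $s\ge6$, then $R$ is shallow and $T_+^2\subseteq T_e$.
\end{proposition}

\begin{proof}
In the minimum above, the first entry is nondecreasing in $i$ and the second is nonincreasing. If $v\le s$, then $\dim\fm^v/\fm^{v+1}<N(v)$, so the second entry is the smaller one for all $v\le i\le s$. In particular $N(s-v)<N(v)$, so $s\le2v-1$; this inequality also holds if $v>s$. Thus either $v=3$ and $s=4$, or $v\ge4$. In both cases $s<3v-4$, which is (S1).

Let $(-)^\vee$ denote Matlis duality and put $\omega=R^\vee$. The image of $(0:_\omega\fm^{\ell+1})$ in $\omega/\fm\omega=\soc(R)^\vee$ has dimension $c_0+\dots+c_\ell$. So $\omega$ has a generating set consisting of $c_\ell$ elements annihilated by $\fm^{\ell+1}$ for each $\ell$. These generators give surjections, compatible as $j$ varies,
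\[
\bigoplus_{\ell\ge j}(Q/\fn^{\ell-j+1})^{c_\ell}\longrightarrow\omega/(0:_\omega\fm^j)=(\fm^j)^\vee .
\]
For $j\ge v$ the two sides have the same length, so these maps are isomorphisms. By \eqref{eq:powers}, the map $(\fm^j)^\vee\to(\fm^{j+1})^\vee$ is then zero on $\Tor^Q_i(-,\bk)$ for $i\ge1$. By self-duality of the Koszul complex,
\[
\rH_i(\fm^{j+1}K)\longrightarrow\rH_i(\fm^jK)\quad\text{is zero for } i<e,\ j\ge v .
\]
Take $j=2v-3\ge v$. Since $K_e$ contains no nonzero boundary, we get (S2). By \eqref{eq:cycles}, products are represented in $\fm^{2v-2}K$, so $T_+^2\subseteq T_e$. This gives (S3).
\end{proof}

\section{Poincar\'e Series and the Quadratic Dual}\label{sec:formula}

In this section $R$ is shallow. We lift the Koszul complex of the algebra $T$ to a minimal complex of free $R$-modules and use it to compute $\rP^R_\bk(t)$.

\subsection{The formula}

Put $\Omega=T_+^2$ and choose a graded complement $V$ to $\Omega$ in $T_+$. Dualizing the product $V\otimes V\to\Omega$ embeds $\Omega^*$ in $V^*\otimes V^*$. The \defi{quadratic dual} of $T$ is
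\[
U=\bk\langle V^*\rangle/(\Omega^*),\qquad\text{graded by }\deg V_i^*=i+1 .
\]
Let $C_n\subseteq V^{\otimes n}$ be dual to the part of $U$ spanned by words of length $n$. We grade $C=\bigoplus_nC_n$ so that $C(t)=U(t)$. Thus $C_0=\bk$, $C_1$ is $V$ with its degrees raised by one, and
\begin{equation}\label{eq:C}
C_n=\ker(C_{n-1}\otimes V\to C_{n-2}\otimes\Omega)\qquad(n\ge2).
\end{equation}
Finally, put
\[
D(t)=1-tV(t)+t^2\Omega(t)=1-tT_+(t)+t(1+t)\Omega(t).
\]

\begin{theorem}\label{thm:formula}
If $R$ is shallow, then
\[
\frac{t(1+t)^e}{\rP^R_\bk(t)}=\frac{1+t}{U(t)}-D(t).
\]
\end{theorem}

\begin{proof}
\emph{The complex.} Choose a homogeneous basis of each $C_n$. Below, $\sigma,\sigma',\sigma''$ denote basis elements of $C_n,C_{n-1},C_{n-2}$. Write $\sigma=\sum_{\sigma'}\sigma'\otimes x_{\sigma'\sigma}$ with $x_{\sigma'\sigma}\in V$, and represent $x_{\sigma'\sigma}$ by a homogeneous cycle $\alpha_{\sigma'\sigma}\in\fm^{v-1}K$. By \eqref{eq:C}, each sum $\sum_{\sigma'}\alpha_{\sigma''\sigma'}\alpha_{\sigma'\sigma}$ is a boundary. By (S2), there are homogeneous $\beta_{\sigma''\sigma}\in\fm^{2v-3}K$ with
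\[
\partial\beta_{\sigma''\sigma}=-\sum_{\sigma'}\alpha_{\sigma''\sigma'}\alpha_{\sigma'\sigma}.
\]
Let $F$ be the free graded right $K$-module on the chosen basis of $C$. For $y\in K$, set
\[
d(\sigma y)=(-1)^{|\sigma|}\sigma\,\partial y+\sum_{\sigma'}\sigma'\alpha_{\sigma'\sigma}y+\sum_{\sigma''}(-1)^{|\sigma''|}\sigma''\beta_{\sigma''\sigma}y .
\]
In $d^2$, the products of two $\alpha$'s cancel against the terms $\partial\beta$. The remaining products involve a $\beta$ and lie in $\fm^{3v-4}K=0$. So $F$ is a complex of finite free $R$-modules, and $dF\subseteq\fm F$.

\emph{Its homology.} Filter $F$ by $n$. The first page of the spectral sequence is $C\otimes T$. It is the direct sum of $\bk$ and the complexes
\[
0\to C_n\to C_{n-1}\otimes V\to C_{n-2}\otimes\Omega\to0\qquad(n\ge1),
\]
whose maps have degree $-1$. By \eqref{eq:C}, the second page is $\bk\oplus W$, where $W$ is a quotient of $C\otimes\Omega$. Taking Euler characteristics gives
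\begin{equation}\label{eq:W}
t^2W(t)=D(t)U(t)-1 .
\end{equation}
Choose a basis of $W$ among the images of elements $\sigma\otimes x$ with $x\in\Omega$ homogeneous. By (S3), we may represent $x$ by a cycle $\tilde x$ annihilated by $\fm$, and then $\sigma\tilde x$ is a cycle of $F$ annihilated by $\fm$. Thus the spectral sequence degenerates. Moreover, these cycles define an $R$-linear chain map $\iota\colon W\to F$, where $W$ has zero differential, and the cone of $\iota$ is quasi-isomorphic to $\bk$.

\emph{The series.} We claim that $\iota\otimes^{\mathrm L}_R\bk$ is zero in homology. On a summand $\bk$ of $W_i$, the map $\iota$ factors through the subcomplex $F_{\le i}$. The homology of the source lies in degrees $\ge i$, and that of $F_{\le i}\otimes_R\bk$ lies in degrees $\le i$. In degree $i$ the map vanishes because $\sigma\tilde x\in\fm F$. This proves the claim. The long exact sequence of the cone now gives
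\[
\rP^R_\bk(t)=(1+t)^eU(t)+tW(t)\,\rP^R_\bk(t),
\]
and the theorem follows from \eqref{eq:W}.
\end{proof}

\subsection{A criterion for Koszulity}

\begin{proposition}\label{prop:separated}
Suppose that $R$ is shallow and that $\Omega=\sum_{1\le i\le h<j}T_jT_i$ for some integer $h$. Then $U(t)=1/D(t)$, the complex $F$ is a minimal free resolution of $\bk$, and $\rP^R_\bk(t)=(1+t)^e/D(t)$.
\end{proposition}

\begin{proof}
Order a homogeneous basis of $V^*$ compatibly with degree, and order words by length and then lexicographically. Call a letter in $V_j^*$ \emph{high} if $j>h$, and \emph{low} otherwise. By hypothesis, every nonzero homogeneous element of $\Omega^*$ involves a word consisting of a high letter followed by a low one. All words in this element have the same degree, so its leading word has this form too.

Choose a homogeneous basis of $\Omega^*$ with distinct leading words. These words have no overlaps, so by the diamond lemma~\cite{Bergman} the words avoiding them, called normal, form a basis of $U$. Appending a letter to a normal word gives either a nonempty normal word, or a normal word followed by a leading word. Each word of these two kinds arises exactly once. Hence
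\[
U(t)\cdot tV(t)=U(t)-1+U(t)\cdot t^2\Omega(t),
\]
that is, $D(t)U(t)=1$. Then $W=0$ by \eqref{eq:W}, and the other assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By Proposition~\ref{prop:shallow}, the ring $R$ is shallow and $\Omega\subseteq T_e$. Since $e$ is odd and $T$ is graded-commutative, Proposition~\ref{prop:separated} applies with $h=(e-1)/2$. Here $\Omega(t)=\rho t^e$.
\end{proof}

\subsection{Modules}

\begin{lemma}\label{lem:modules}
In the situation of Proposition~\ref{prop:separated}, assume that $R$ is a $\bk$-algebra. Let $u_1,\dots,u_r\in U$ be homogeneous of even degrees $\delta_1,\dots,\delta_r$, and put $Y=U/\sum_lu_lU$. If $Y(t)$ is transcendental, then so is $\rP^R_M(t)$ for some finitely generated $R$-module $M$.
\end{lemma}

\begin{proof}
Choose $\bk$-linear maps $\alpha\colon V\to\fm^{v-1}K$ and $\beta\colon C_2\to\fm^{2v-3}K$ such that $\alpha$ picks representing cycles and $-\partial\beta$ is $\alpha\otimes\alpha$ followed by multiplication. We may then take $F=C\otimes_\bk K$, where $d$ applies $\alpha$ to the last tensor factor of $C_n$ and $\beta$ to the last two.

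For $u\in U$, let $\theta_u\colon C\to C$ be dual to left multiplication by $u$. It contracts the first tensor factors. If $u$ has even degree, then $\theta_u$ does not affect the signs in $d$, so $\theta_u\otimes1$ commutes with $d$. Let $X$ be the cone of
\[
(\theta_{u_l}\otimes1)_l\colon F\longrightarrow\bigoplus_l\Sigma^{\delta_l}F .
\]
The common kernel of the $\theta_{u_l}$ on $C$ is dual to $Y$. Since $F$ is minimal, the Hilbert series of $\rH(X\otimes_R\bk)$ is
\[
(1+t)^e\Bigl((1+t)Y(t)+\bigl(\textstyle\sum_lt^{\delta_l}-1\bigr)U(t)\Bigr).
\]
This is transcendental, because $U(t)$ is rational. The complex $X$ has bounded homology. So for $j\gg0$, the complex $X_{\ge j}$ is a shifted free resolution of $M=\coker(X_{j+1}\to X_j)$, and $\Tor_i^R(M,\bk)\cong\rH_{i+j}(X\otimes_R\bk)$ for $i\ge1$.
\end{proof}

\section{Level Algebras with Prescribed Products}\label{sec:realization}

This section shows that any algebra defined by linear combinations of commutators of distinct middle generators occurs as a free factor of $U$. Throughout, $\bk$ is infinite.

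\subsection{The realization theorem}

Given $e$, put $a=\lfloor e/2\rfloor$ and $b=\lceil e/2\rceil$. Let $d_1,\dots,d_m\in\{a,b\}$, and let $\xi_i$ be a letter of degree $d_i+1$. Let $\cP$ be the set of pairs $(i,j)$ with $i<j$ and $d_i+d_j=e$. For $(i,j)\in\cP$, put
\[
[\xi_i,\xi_j]=\xi_i\xi_j+(-1)^{ab}\xi_j\xi_i .
\]
Let $L$ be any subspace of the span of these brackets, and put $A=\bk\langle\xi_1,\dots,\xi_m\rangle/(L)$.

\begin{theorem}\label{thm:realization}
Fix $v\ge3$ and $m\ge2$. For all sufficiently large $e$, and for all $d_i$ and $L$ as above, there is a standard graded compressed level $\bk$-algebra of embedding dimension $e$ and socle degree $s=2v-2$ for which $U$ is the free product of $A$ and a finitely generated free algebra.
\end{theorem}

Let $S=\Sym(E)$ with $\dim E=e$, and put
\[
n=\dim S_{v-2},\qquad r=\Bigl\lfloor\frac e{3v}\Bigr\rfloor,\qquad c=\Bigl\lfloor\frac{\dim S_v-me}{n}\Bigr\rfloor .
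\]
The algebra we construct will have type $c$. We take $e$ so large that
\begin{equation}\label{eq:large}
3m\le a,\qquad vr<a,\qquad\binom rv\ge(me+2)n,\qquad c\ge\binom m2 .
\end{equation}
This is possible because the two sides of the third inequality grow like $e^v$ and $e^{v-1}$, and $c$ grows like $e^2$.

\subsection{The prescribed syzygies}

Among the variables of $S$, choose $3m$ variables $z_{i1},z_{i2},z_{i3}$ for $1\le i\le m$, and arrange $vr$ further variables in a $v\times r$ matrix. Let $\fy$ be the ideal of maximal minors of this matrix, and put
\[
f_i=z_{i1}^{v-1}-z_{i2}^{v-2}z_{i3},\qquad\ff=(f_1,\dots,f_m).
\]
The ideals $(f_i)$ and $\fy$ are geometrically prime and involve disjoint sets of variables. So $\ff$ and $\ff+\fy$ are geometrically prime, the $f_i$ form a regular sequence, and $\ff\cap\fy=\ff\fy$ is zero in degrees $\le s$. In particular,
\[
\dim\ff_v=me,\qquad\dim(\ff+\fy)_v=me+\binom rv .
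\]
The ideal $\fy$ is auxiliary: we use it to show that an open condition is nonempty.

Choose subspaces $X_i\subseteq E$ of dimension $d_i$ that meet the span of the $z$'s only in zero and satisfy $X_i\oplus X_j=E$ for $(i,j)\in\cP$. Let $J$ be the ideal generated by $\sum_if_iX_i\subseteq S_v$. Let $G\subseteq S_s$ be the span of the products $f_if_j$ with $i<j$; these products are linearly independent.

\begin{lemma}\label{lem:independent}
\begin{enumerate}[\rm(1)]
\item The sum $f_1X_1S+\dots+f_mX_mS+\fy$ is direct in degrees $\le s$.
\item We have $G\cap J=0$.
\item If $u\in\ff_v$ and $uS_{v-2}\subseteq J+\fy+G$, then $u\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sum_if_ig_i\in\fy$, where the $g_i$ are forms of one degree, at most $v-1$. Then $\sum_if_ig_i=0$, so $(g_i)$ is a Koszul syzygy and each $g_i$ lies in $\ff_{v-1}$. Also $\ff_{v-1}\cap X_iS=0$, because the $z$'s remain linearly independent modulo $X_i$. This proves (1).

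If $\sum_if_ig_i\in G$ with $g_i\in X_iS$, the same argument gives $g_i\in\ff_{v-1}$, and hence $g_i=0$. This proves (2).

For (3), write $u=\sum_if_i\ell_i$ with $\ell_i\in E$. The same argument gives $\ell_iS_{v-2}\subseteq X_iS+\ff_{v-1}$. So the image of $\ell_iS_{v-2}$ in $S/X_iS$ has dimension at most $m$. Since $S/X_iS$ is a polynomial ring in at least $a>m$ variables, this forces $\ell_i\in X_i$.
\end{proof}

For a subspace $Y\subseteq S_v$ and $i\ge1$, put
\[
\cL_i(Y)=\ker\bigl(\partial\colon Y\otimes{\textstyle\bigwedge^{i-1}}E\to S_{v+1}\otimes{\textstyle\bigwedge^{i-2}}E\bigr).
\]
If a homogeneous ideal $I$ is zero in degrees $<v$, then exactness of the Koszul complex of $S$ shows that $\partial$ induces an isomorphism
\begin{equation}\label{eq:strand}
\Tor^S_i(S/I,\bk)_{i+v-1}\cong\cL_i(I_v).
\end{equation}

\begin{lemma}\label{lem:strand}
For $i\ge a$, we have $\cL_i(J_v+\fy_v)=\cL_i(J_v)=\bigoplus_j\partial\bigl(f_j\otimes\bigwedge^iX_j\bigr)$.
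\end{lemma}

\begin{proof}
Since $v+1\le s$, Lemma~\ref{lem:independent}(1) gives $\cL_i(J_v+\fy_v)=\cL_i(\fy_v)\oplus\bigoplus_j\cL_i(f_jX_j)$. The generators of $\fy$ involve only $vr<a$ variables, so $\cL_i(\fy_v)=0$ by \eqref{eq:strand}. The cycles in $E\otimes\bigwedge^{i-1}E$ are the elements $\partial w$ with $w\in\bigwedge^iE$, and $\partial w$ lies in $X_j\otimes\bigwedge^{i-1}E$ exactly when $w\in\bigwedge^iX_j$. This identifies $\cL_i(f_jX_j)$.
\end{proof}

\subsection{Choosing the socle}

Fix generators $w_i$ of $\bigwedge^{d_i}X_i$ and $\mathrm{vol}$ of $\bigwedge^eE$. For $(i,j)\in\cP$, write $w_i\wedge w_j=\delta_{ij}\,\mathrm{vol}$, where $\delta_{ij}\in\bk^\times$. Define a surjection $\pi\colon G\to L^*$ as follows. For $(i,j)\in\cP$, the functional $\pi(\delta_{ij}f_if_j)$ takes the coefficient of $[\xi_i,\xi_j]$. For the other pairs, $\pi(f_if_j)=0$. Put $Z=\ker\pi$, and let $\cF\subseteq S_s^*$ be the annihilator of $J_s+Z$.

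A tuple $\Phi=(\varphi_1,\dots,\varphi_c)\in\cF^c$ defines an ideal $I\supseteq J$ by
\[
I_j=\{u\in S_j:\varphi_l(uS_{s-j})=0\text{ for all }l\}\quad(j\le s),\qquad I_j=S_j\quad(j>s).
\]
In particular, $I_v$ is the annihilator of the image of
\[
\kappa\colon S_{v-2}^{\,c}\to S_v^*,\qquad(g_l)\mapsto\sum_l\varphi_l(g_l\cdot-).
\]

\begin{proposition}\label{prop:socle}
There is $\Phi\in\cF^c$ with the following properties:
\begin{enumerate}[\rm(a)]
\item $\kappa$ is injective;
\item $\cL_i(I_v)=\cL_i(J_v)$ for $a\le i\le e$;
\item $I_s\cap G=Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each property says that a matrix depending polynomially on $\Phi$ has kernel equal to a fixed subspace, which is contained in the kernel for every $\Phi$. So each defines an open subset of the affine space $\cF^c$. Since $\bk$ is infinite, it suffices to satisfy the three properties separately over an algebraic closure.

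We use sums of evaluations, as in~\cite{Iarrobino}. Let $\mathfrak p$ be $\ff$ or $\ff+\fy$. General points of the affine cone $\mathrm V(\mathfrak p)$ impose as many independent conditions as possible on each $(S/\mathfrak p)_j$. Since $\mathfrak p_{v-2}=0$, evaluation at $n$ general points identifies $S_{v-2}$ with $\bk^n$. Let $\varphi\in S_s^*$ be the sum of these $n$ evaluations. Then $\varphi\in\cF$, because $J_s+Z\subseteq\ff$. Moreover, the functionals $\varphi(g\cdot-)$ with $g\in S_{v-2}$ fill out the span of the $n$ evaluations on $S_v$.

(a) Take $c$ groups of $n$ general points of $\mathrm V(\ff)$. Since $cn\le\dim(S/\ff)_v$, their evaluations on $S_v$ are linearly independent. So $\kappa$ is injective.

(b) Put $c'=\lceil\dim(S/(\ff+\fy))_v/n\rceil$. By \eqref{eq:large}, we have $c'+me\le c$. Define $\varphi_1,\dots,\varphi_{c'}$ by groups of general points of $\mathrm V(\ff+\fy)$, and set the other $\varphi_l$ equal to zero for the moment. Then $I_v=(\ff+\fy)_v$.

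Suppose that $J_v+\fy_v\subsetneq I_v\subseteq(\ff+\fy)_v$. Then $I_v$ contains some $u\in\ff_v\setminus J$. By Lemma~\ref{lem:independent}(3), there is a functional on $S_s$ that vanishes on $J_s+\fy_s+G$ but not on $uS_{v-2}$. Using it as the next $\varphi_l$ makes $I_v$ strictly smaller and keeps $J_v+\fy_v\subseteq I_v$. After at most $me$ such steps we reach $I_v=J_v+\fy_v$, and Lemma~\ref{lem:strand} gives (b).

(c) By Lemma~\ref{lem:independent}(2), we have $(J_s+Z)\cap G=Z$. So at most $\dim G=\binom m2\le c$ elements of $\cF$ are needed to cut out $Z$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Choose $\Phi$ as in Proposition~\ref{prop:socle} and put $R=S/I$.

\emph{The Hilbert function.} By construction $R$ is level of socle degree $s$, and by (a) it has type $c$. A nonzero $g\in I_{v-1}$ would give a nonzero element $\partial(g\otimes\mathrm{vol})$ of $\cL_e(I_v)$. This space is zero by (b) and Lemma~\ref{lem:strand}. So $R_j=S_j$ for $j<v$, and $v(R)=v$ because $J_v\ne0$.

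For $0\le j\le s$, the dimension of $R_j$ is the rank of the map $S_{s-j}^{\,c}\to S_j^*$ defined by $\Phi$. For $j\ge v$ this map is injective, since multiplying an element of its kernel by a nonzero form of degree $j-v$ gives an element of $\ker\kappa$. Thus $\dim R_j=\min\{\dim S_j,\ c\dim S_{s-j}\}$ for all $j\le s$, and $R$ is compressed.

\emph{The products.} Say that $\Tor_i^S(R,\bk)_j$ lies in row $j-i$. Then $T_+$ lies in rows $v-1,\dots,2v-2$, so both factors of a nonzero product of bihomogeneous classes lie in row $v-1$. By Proposition~\ref{prop:shallow}, their homological degrees add up to $e$. By (b), \eqref{eq:strand}, and Lemma~\ref{lem:strand}, the part of row $v-1$ in homological degree $i\ge a$ is $\bigoplus_jf_j\otimes\bigwedge^iX_j$. It vanishes for $i>b$, so the two factors have degrees $a$ and $b$.

Let $x_j$ be the class of $f_j\otimes w_j$. If $e$ is even, the $x_j$ form a basis of row $v-1$ in degree $a=b$. If $e$ is odd, then in degrees $a$ and $b$ there are in addition the classes of $f_j\otimes w$ with $d_j=b$ and $w\in\bigwedge^aX_j$. Such a class annihilates every $x_l$ with $d_l=b$: if $l=j$ the wedge product vanishes, and if $l\ne j$ then $f_jf_l\in Z$. So we may choose $V$ with a basis consisting of the $x_j$ and of classes that annihilate $T_+$.

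Finally, $x_j^2=0$ for all $j$. For $i<j$, the product $x_ix_j$ is zero unless $(i,j)\in\cP$, and in that case
\[
x_ix_j=(-1)^{ab}x_jx_i=\delta_{ij}f_if_j\otimes\mathrm{vol}\in R_s\otimes{\textstyle\bigwedge^e}E=T_e .
\]
By (c), $\Omega\cong G/Z\cong L^*$, and $x_ix_j$ corresponds to the coefficient of $[\xi_i,\xi_j]$. If $\xi_j$ is the letter dual to $x_j$, then the space of relations $\Omega^*$ is exactly $L$. The other letters occur in no relation.
\end{proof}

\section{Transcendental Poincar\'e Series}\label{sec:transcendence}

We now choose the algebra $A$ in Theorem~\ref{thm:realization} and prove Theorem~\ref{thm:main}.

\subsection{An associative algebra}

The following algebra is adapted from an example of Shearer~\cite{Shearer}:
\[
\Gamma=\bk\langle p,q,x,y\rangle/(pxy-xyp,\ qxy-pqp,\ q^2p).
\]
Its generators have degree one. We also denote them by $\gamma_1,\dots,\gamma_4$.

\begin{lemma}\label{lem:shearer}
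The series $\Gamma(z)$ is transcendental.
\end{lemma}

\begin{proof}
Use the degree-lexicographic order with $q>p>x>y$, and put $w_n=qp^nqp^{n+1}$. The first two relations reduce $w_nxy$ to $w_{n+1}$, so every $w_n$ is zero in $\Gamma$. Consider the rules $pxy\mapsto xyp$, $qxy\mapsto pqp$, and $w_n\mapsto0$ for $n\ge0$. Apart from ambiguities among the $w_n$, the only ones are the words $w_nxy$, and these resolve. So the words avoiding $pxy$, $qxy$, and all $w_n$ form a basis of $\Gamma$.

The basis words in $p$ and $q$ alone are $p^{n_0}qp^{n_1}\cdots qp^{n_l}$ with $n_1\ge\dots\ge n_l\ge0$. Their generating function is
\[
B(z)=\frac1{1-z}\prod_{i\ge1}\frac1{1-z^i}.
\]
A general basis word alternates between such words and blocks in $x$ and $y$. The only further condition is that a block not at the start of the word does not begin with $xy$. Hence
\[
\Gamma(z)=\frac{B(z)}{(1-2z)-(B(z)-1)(2z-z^2)} .
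\]
This is a nonconstant fractional linear function of $B(z)$ over $\mathbb Q(z)$. The series $B(z)$ is transcendental, because the unit circle is its natural boundary.
\end{proof}

\subsection{Even embedding dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $e=2a$. All letters below have degree $a+1$, so the bracket of \S\ref{sec:realization} is the graded commutator. Put
\[
H=\bk\langle\xi_1,\dots,\xi_4,\eta_1,\dots,\eta_4\rangle/([\xi_i,\eta_j]:1\le i,j\le4).
\]
This is the graded tensor product of two free algebras, and it is a graded Hopf algebra with primitive generators. It acts on $\Gamma$ by
\[
\xi_i\cdot g=\gamma_ig,\qquad\eta_i\cdot g=(-1)^{(a+1)n}g\gamma_i\qquad(g\in\Gamma_n).
\]
In the next paragraph we grade $H$ and $\Gamma$ by word length.

The same formulas make $\bk\langle\gamma_1,\dots,\gamma_4\rangle$ a cyclic $H$-module. It is isomorphic to $H/\sum_iH(\eta_i-\xi_i)$, because the latter is spanned by words in the $\xi_i$. Its submodules generated by homogeneous elements are the two-sided ideals they generate. Hence $\Tor_1^H(\bk,\Gamma)$ lies in lengths $\le3$. Put $Y=\Gamma_{\ge2}$. Since $H$ is quadratic, $\Tor_2^H(\bk,\Gamma/Y)$ also lies in lengths $\le3$, and therefore so does $\Tor_1^H(\bk,Y)$. Thus $Y$ has $16$ generators $\zeta_1,\dots,\zeta_{16}$ and is defined by linear relations $\sum c_{hl}\,h\cdot\zeta_l$, where $h$ runs over the eight generators of $H$.

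Let $A$ be generated by the $24$ letters $\xi_i,\eta_i,\zeta_l$, subject to the relations $[\xi_i,\eta_j]$ and $\sum c_{hl}[h,\zeta_l]$. It has the form required in Theorem~\ref{thm:realization}, with $m=24$.

Regrade $Y$ so that $\Gamma_n$ has degree $(n-1)(a+1)$. The generators of $H$ act by graded derivations on the tensor algebra $\bk\langle Y\rangle$. The smash product $\bk\langle Y\rangle\#H$ has underlying space $\bk\langle Y\rangle\otimes H$. It is generated by $Y$ and $H$ subject to $[h,g]=h\cdot g$, for generators $h$ of $H$ and $g\in Y$. So there is an evident map $A\to\bk\langle Y\rangle\#H$. Conversely, graded commutators make $A$ an $H$-module, and the presentation of $Y$ gives an $H$-linear map $Y\to A$ fixing the $\zeta_l$. This defines an inverse map. With $z=t^{a+1}$, we obtain
\[
\frac1{A(t)}=(1-4z)^2\Bigl(1-\frac{\Gamma(z)-1-4z}{z}\Bigr),
\]
which is transcendental by Lemma~\ref{lem:shearer}.

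For large $e$, let $R$ be the algebra given by Theorem~\ref{thm:realization} with $v=s/2+1$. Since $U$ is the free product of $A$ and a finitely generated free algebra, $1/U(t)-1/A(t)$ is a polynomial. So $U(t)$ is transcendental. By Proposition~\ref{prop:shallow} and Theorem~\ref{thm:formula}, so is $\rP^R_\bk(t)$.
\end{proof}

\subsection{Odd embedding dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $e=2a+1$. Take letters $\xi_1,\dots,\xi_4$ of degree $a+1$ and $\eta_1,\dots,\eta_4$ of degree $a+2$, and let $A$ be defined by all the brackets $\xi_i\eta_j+\eta_j\xi_i$. For large $e$, let $R$ be given by Theorem~\ref{thm:realization} with $m=8$ and $v=s/2+1$. As in the proof of Theorem~\ref{thm:odd}, Proposition~\ref{prop:separated} applies to $R$.

The elements $\hat\xi_i=\xi_i^{a+2}$ and $\hat\eta_j=\eta_j^{a+1}$ all have the even degree $\delta=(a+1)(a+2)$, and each $\hat\xi_i$ commutes with each $\hat\eta_j$. They generate a subalgebra $H=\bk\langle\hat\xi\rangle\otimes\bk\langle\hat\eta\rangle$ of $A$. Every word in the $\xi_i$ is uniquely a word in the $\hat\xi_i$ followed by a word that begins with no $\hat\xi_i$, and similarly for the $\eta_j$. So $A$ is a free graded left $H$-module, and hence so is $U$.

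Make $\Gamma$ a right $H$-module by $g\cdot\hat\xi_i=g\gamma_i$ and $g\cdot\hat\eta_i=\gamma_ig$, with $\Gamma_n$ placed in degree $n\delta$. As in the previous proof, $\Gamma\cong H/\sum_{l=1}^7u_lH$. Here the $u_l$ are the four elements $\hat\xi_i-\hat\eta_i$ and the three relations of $\Gamma$ written in the $\hat\xi_i$. All of them are homogeneous of even degree. The module $U/\sum_lu_lU\cong\Gamma\otimes_HU$ has Hilbert series
\[
\Gamma(t^\delta)\,(1-4t^\delta)^2/D(t),
\]
which is transcendental. Lemma~\ref{lem:modules} completes the proof.
\end{proof}

\section{Further Applications}\label{sec:further}

Proposition~\ref{prop:separated} also applies to rings whose resolutions are linear for two thirds of their length. The duality argument below is related to the regularity bounds of Eisenbud, Huneke, and Ulrich~\cite{EHU}.

\subsection{Mostly linear resolutions}

\begin{theorem}\label{thm:linear}
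Let $R=S/I$ be a standard graded Cohen--Macaulay algebra of codimension $e\ge1$, with graded Betti numbers $\beta_{i,j}$ over the polynomial ring $S$. Let $v\ge3$ and $2e/3\le p\le e$ be integers. Suppose that $\beta_{i,j}=0$ whenever $j-i>2v-2$, and whenever $1\le i\le p$ and $j-i\ne v-1$. Then
\[
\rP^R_\bk(t)=\frac{(1+t)^{\dim S_1}}{1-\sum_{i\ge1,\,j}\beta_{i,j}\,t^{i+1}+(1+t)\sum_i\beta_{i,\,i+2v-2}\,t^{i+1}} .
\]
\end{theorem}

\begin{proof}
After extending $\bk$ and dividing by a regular sequence of linear forms, we may assume that $R$ is Artinian. Then $v(R)=v$ and $\fm^{2v-1}=0$, so $R$ is shallow; condition (S2) follows from the grading.

Let $\lambda$ be a nonzero functional on $\Tor_q^S(R,\bk)_{q+2v-2}$; necessarily $p<q\le e$. We will show that $\lambda$ is nonzero on some $T_jT_i$ with $1\le i\le e-p<j$. It follows that $\Omega$ is all of row $2v-2$ and that Proposition~\ref{prop:separated} applies with $h=e-p$. This gives the formula.

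Let $\mathbf F$ be the minimal $S$-free resolution of $R$. Contractions with elements of $S_1^*$ are derivations of $T$ that preserve rows, and they compute the linear part of the differential of $\mathbf F$. Suppose that $q<e$ and that $\lambda$ vanishes on the images of all contractions. Since $2v-2$ is the last row, $\lambda$ then gives a minimal generator of $\mathbf F_q^*$ that is a cycle. This is impossible, because $\mathbf F^*$ is a minimal resolution of $\omega=\Ext^e_S(R,S)$. So composing $\lambda$ with $e-q$ contractions gives a nonzero functional $\lambda'$ in homological degree $e$.

Lift $\lambda'$ to $\mathbf F_e\to S$, and lift the multiplication of $R$ to $\mathbf F\otimes\mathbf F\to\mathbf F$. Their composite gives a chain map with components $\psi_i\colon\mathbf F_i\to\mathbf F_{e-i}^*$, which lifts a nonzero map $R\to\omega$. Since $1\le e-p\le p$, the entries of $\psi_p$ are constants, and up to sign they are the values of $\lambda'$ on $T_pT_{e-p}$. If $\psi_p=0$, then replacing $\psi_i$ by zero for $i\ge p$ gives another lift, so $\Ext_S^e(-,S)$ kills the map $R\to\omega$. This is impossible, since that functor is a duality on modules of finite length. So $\lambda'(T_pT_{e-p})\ne0$.

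By the Leibniz rule, $\lambda(T_jT_i)\ne0$ for some $i$ and $j$ with $1\le i\le e-p$ and $i+j=q$. Then $j\ge2p+1-e>e-p$, as required.
\end{proof}

\subsection{Secant varieties of curves}

\begin{corollary}
Let $C$ be a smooth projective curve of genus $g\ge1$ over an algebraically closed field of characteristic zero, embedded by a complete linear system of degree $d$. Let $k\ge1$, and let $\Sigma_k$ be the variety swept out by the $(k+1)$-secant $k$-planes of $C$. If $d\ge4g+2k+1$, then the homogeneous coordinate ring of $\Sigma_k$ has rational Poincar\'e series, given by Theorem~\ref{thm:linear} with $v=k+2$.
\end{corollary}

\begin{proof}
The variety $\Sigma_k$ has codimension $e=d-g-2k-1\ge3g$ and lies on no hypersurface of degree less than $k+2$. By Ein, Niu, and Park~\cite[Theorem~1.2]{ENP}, its coordinate ring is Cohen--Macaulay of regularity $2k+2$, and $\beta_{i,j}=0$ for $i\le d-2g-2k-1$ and $j-i\ge k+2$. So Theorem~\ref{thm:linear} applies with $p=e-g\ge2e/3$.
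\end{proof}

\end{document}
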